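\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}[cor]{Lemma}
\newtheorem{prop}[cor]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cone}{\mathcal{C}_\omega}
\newcommand{\ccone}{\overline{\mathcal{C}}_\omega}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathcal{Z}}

\begin{document}

\title[Singular solutions in cones]{A short proof of the existence and classification of singular solutions of fully nonlinear elliptic equations in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Armstrong, Sirakov and Smart proved that a positively homogeneous, dilation invariant, uniformly elliptic equation has two positive homogeneous solutions in a cone, that these solutions are unique, and that one of them describes the isolated singularities at conical boundary points. We give short proofs of these three theorems under the original hypotheses. The first two follow from the interior Harnack inequality and one radial barrier, by proving uniqueness first and deducing homogeneity from it. For the third, one explicit subsolution replaces the continuous dependence estimate and the almost-monotonicity iterations of the original proof.
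\end{abstract}

\maketitle

\section{Introduction and main results}

We consider uniformly elliptic, positively homogeneous equations, for example the Bellman--Isaacs equation $F(D^2u)=0$, and their positive solutions which vanish on the boundary of a cone away from its vertex. By a theorem of Armstrong, Sirakov and Smart \cite{ASS}, exactly two of these solutions are homogeneous, up to constant factors, and every such solution which is bounded at one end of the cone is a multiple of one of the two. Our purpose is to give a simpler proof of this result, and of the classification of boundary singularities which is derived from it in \cite{ASS}.

\medskip

For the Pucci operators in circular cones, the homogeneous solutions go back to Miller \cite{Mi}. For general operators, the only construction we know of is the one in \cite{ASS}, which is topological. Lian \cite{Li} later gave another proof of uniqueness for $F=F(D^2u)$ and solutions vanishing at the vertex. It rests on an oscillation estimate at the vertex, and takes the existence theorem from \cite{ASS}. Positive solutions of fully nonlinear equations in cylinders were classified by Wang, Wang and Zhou \cite{WWZ}. For the $p$-Laplacian in cones, see Tolksdorf \cite{To} and Porretta and V\'eron \cite{PV}.

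The plan we follow in the cone comes from potential theory. It is classical that a boundary Harnack inequality forces uniqueness of the kernel function with a given pole (Kemper \cite{Ke}, Ancona \cite{An}). The observation that uniqueness forces homogeneity has been used by Ba\~nuelos and Bogdan \cite{BB} for the fractional Laplacian, and by Akman, Lewis and Vogel \cite{ALV} for equations of $p$-Laplace type. Those papers quote substantial boundary Harnack theorems. Here the boundary estimate we need takes only a few lines, and we prove it.

\medskip

As in \cite{ASS}, the equation is
\begin{equation}\label{eq}
F[u]:=F(D^2u,Du,x)=0,
\end{equation}
where $F$ satisfies the conditions \eqref{ellip}--\eqref{scaling} of Section~\ref{prelim}. Equations and differential inequalities are meant in the viscosity sense. We fix a proper subdomain $\omega$ of $S^{n-1}$ of class $C^2$, with $n\ge2$, and write
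\[
\cone:=\{ty: t>0,\ y\in\omega\},\qquad
H_\alpha:=\{v\in C(\cone): v(tx)=t^{-\alpha}v(x)\ \text{for all } t>0\}.
\]

\subsection{Existence and uniqueness in cones}
The first two theorems, which are Theorems 1 and 2 of \cite{ASS}, concern solutions $u\in C(\ccone\setminus\{0\})$ of
\begin{equation}\label{bvp}
\left\{\begin{aligned}
&F[u]=0&&\text{in }\cone,\\
&u=0&&\text{on }\partial\cone\setminus\{0\}.
\end{aligned}\right.
\end{equation}

\begin{thm}\label{exist}
There are unique numbers $\alpha^-<0<\alpha^+$ such that \eqref{bvp} has positive solutions $\Psi^\pm\in H_{\alpha^\pm}$. The function $\Psi^-$ is continuous on $\ccone$, and
\begin{equation}\label{formula}
\begin{aligned}
\alpha^+&=\max\{\alpha>0: F[v]\ge0\text{ in }\cone\text{ for some positive }v\in H_\alpha\},\\
\alpha^-&=\min\{\alpha<0: F[v]\ge0\text{ in }\cone\text{ for some positive }v\in H_\alpha\}.
\end{aligned}
\end{equation}
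\end{thm}

\begin{thm}\label{uniq}
Let $u$ be a nonnegative solution of \eqref{bvp}.
\begin{enumerate}
\item[(i)] If $|x|^{\alpha^-}u(x)\to0$ as $|x|\to\infty$, then $u$ is a nonnegative multiple of $\Psi^+$.
\item[(ii)] If $|x|^{\alpha^+}u(x)\to0$ as $x\to0$, then $u$ is a nonnegative multiple of $\Psi^-$.
\end{enumerate}
\end{thm}

In \cite{ASS} the exponents are defined by \eqref{formula}. Explicit sub- and supersolutions show that they are finite and nonzero. Then $\Psi^+$ is produced from an auxiliary boundary value problem, a comparison principle in $H_\alpha$ and Rabinowitz's continuation theorem, and $\Psi^-$ by inverting the operator. Uniqueness is proved separately, using the boundary Harnack inequality and a blow-up argument.

Of these ingredients we keep only the boundary Harnack inequality (Corollary~\ref{twosided}). Applied once to a difference of solutions, it shows that two positive solutions of \eqref{bvp} which are bounded at the same end of the cone are proportional. One such solution is obtained by exhausting the cone. It is proportional to its own dilates, so it is homogeneous. Formula \eqref{formula} and Theorem~\ref{uniq} then take one comparison each.

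\subsection{Behavior near conical boundary points}
Let $\Omega$ be a domain with $0\in\partial\Omega$, and suppose that some $C^2$-diffeomorphism $\zeta:B_1\to B_1$ satisfies
\begin{equation}\label{zeta}
\zeta(\Omega\cap B_1)=\cone\cap B_1,\qquad \zeta(0)=0,\qquad D\zeta(0)=I.
\end{equation}
The equation is now posed in both $\Omega$ and $\cone$, so the hypotheses on $F$ are understood to hold on a cone containing both. The next statement is Theorem 3 of \cite{ASS}.

\begin{thm}\label{class}
Assume \eqref{zeta}. Let $u\in C(\overline\Omega\setminus\{0\})$ be a solution of \eqref{eq} in $\Omega$ which is bounded below and vanishes on $\partial\Omega\cap B_1\setminus\{0\}$. Then exactly one of the following holds as $x\to0$ in $\Omega$:
\begin{enumerate}
\item[(i)] $u(x)\to0$;
\item[(ii)] $u(x)/\Psi^+(\zeta(x))\to t$ for some $t\in(0,\infty)$.
\end{enumerate}
\end{thm}

The proof in \cite{ASS} transports $u$ to the cone, where it solves a different equation from $\Psi^+$. Comparing the two then requires a continuous dependence estimate with an algebraic rate, followed by two iterations. We compare $u$ and $\Psi^+$ in $\Omega\cap\cone$ instead, where they solve the same equation. If $w$ is either of them and $\delta>0$ is small, then
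\[
z-z^{1-\delta},\qquad\text{where } z:=w-|x|^{1/2-\alpha^+},
\]
is a subsolution near the origin on the set $\{z>1\}$, and this set stays away from both lateral boundaries. This comparison is the new idea of the paper. We do not treat the extension in \cite[Section 7.1]{ASS} to operators which are only asymptotically dilation invariant, nor the further applications given in that paper.

\subsection{Organization of the paper}
Section~\ref{prelim} contains the hypotheses, the general facts we quote, and the boundary estimates. Theorems~\ref{exist}, \ref{uniq} and~\ref{class} are proved in Sections~\ref{secexist}, \ref{secuniq} and~\ref{secclass}, respectively. The appendix checks that the usual comparison principle is valid under our hypotheses.

\section{Preliminaries}\label{prelim}

\subsection{Notation and hypotheses}
Fix $0<\lambda\le\Lambda$ and $\mu\ge0$. For a symmetric matrix $M$, let $\PP^+(M)$ and $\PP^-(M)$ be the supremum and the infimum of $-\trace(AM)$ over $\lambda I\le A\le\Lambda I$. The function $F(M,p,x)$ is defined and continuous for $x\in\ccone\setminus\{0\}$, and satisfies
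\begin{multline}\label{ellip}
\PP^-(M-N)-\mu|x|^{-1}|p-q|\le F(M,p,x)-F(N,q,x)\\
\le\PP^+(M-N)+\mu|x|^{-1}|p-q|
\end{multline}
and, for some $K_0>0$ and $\theta\in(\frac12,1]$,
\begin{align}
&F(tM,tp,x)=tF(M,p,x)&&\text{for } t\ge0,\label{homog}\\
&|F(M,0,x)-F(M,0,y)|\le K_0(1+|M|)|x-y|^\theta&&\text{for } |x|=|y|=1,\label{regx}\\
&F(r^2M,rp,x)=r^2F(M,p,rx)&&\text{for } r>0.\label{scaling}
\end{align}
Thus, if $u$ solves \eqref{eq}, so does $tu(r\,\cdot)+k$ for $t\ge0$, $r>0$ and $k\in\R$. Every solution satisfies
\begin{equation}\label{pucci}
\LL^-[u]\le0\le\LL^+[u],\qquad\text{where }\LL^\pm[u]:=\PP^\pm(D^2u)\pm\mu|x|^{-1}|Du|.
\end{equation}
Note that $\LL^-[-u]=-\LL^+[u]$.

We fix a point $e\in\omega$ and set
\[
d(x):=\dist(x,\partial\cone),\qquad E(r,R):=\{x\in\cone:r<|x|<R\}\quad(0\le r<R\le\infty).
\]
Let $\ZZ(r,R)$ be the set of continuous functions on $\overline{E(r,R)}\setminus\{0\}$ which satisfy \eqref{pucci} in $E(r,R)$ and vanish at the points of $\partial\cone$. In Sections~\ref{prelim}--\ref{secuniq}, the letters $c$ and $C$ stand for positive constants depending only on $n,\lambda,\Lambda,\mu,\omega$ and $e$.

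\subsection{Some known results}
We use three basic facts about viscosity solutions, all of which are also used in \cite{ASS}.

\begin{prop}[Comparison]\label{comp}
Let $U$ be a bounded open set with $0\notin\overline U$.
\begin{enumerate}
\item[(a)] If $u,v\in C(U)$ satisfy $F[u]\le0\le F[v]$, and one of them is a solution, then $\LL^-[u-v]\le0$.
\item[(b)] If $w\in C(U)$ satisfies $\LL^-[w]\le0$, and $\limsup w\le0$ at each point of $\partial U$, then $w\le0$.
\end{enumerate}
\end{prop}

Part (b) is the maximum principle; see \cite{CCKS}. Part (a) belongs to the standard uniqueness theory \cite{IL,JS}. Since \eqref{regx} is imposed only at $p=0$, we include its verification in Appendix~\ref{app}. By (a), the difference of two solutions satisfies \eqref{pucci}.

\begin{prop}[Interior estimates; see \cite{CC,SS}]\label{harnack}
If $u\ge0$ satisfies \eqref{pucci} in $B_{2\rho}(x)$ and $\rho\le|x|/4$, then $\sup_{B_\rho(x)}u\le C\inf_{B_\rho(x)}u$. A locally bounded sequence of solutions of \eqref{eq} has a subsequence converging locally uniformly to a solution.
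\end{prop}

\begin{prop}[Solvability; see \cite{CKLS}]\label{dirichlet}
If $0<r<R<\infty$, then the Dirichlet problem for \eqref{eq} in $E(r,R)$, with continuous data, has a solution which is continuous up to the boundary.
\end{prop}

The set $E:=E(\frac12,2)$ is a bounded Lipschitz domain. Hence each $x\in E$ is joined to $e$ by a chain of at most $C(1+|\log\dist(x,\partial E)|)$ balls to which the Harnack inequality applies. So there is a constant $\nu>0$ such that every $u\ge0$ satisfying \eqref{pucci} in $E$ obeys
\begin{equation}\label{chain}
u(x)\le C\dist(x,\partial E)^{-\nu}u(e)\qquad\text{for } x\in E.
\end{equation}

\subsection{Estimates at the lateral boundary}
We begin with the Lipschitz estimate and the Hopf lemma, which come from the same barrier.

\begin{lem}\label{barrier}
{\rm(a)} Let $u\in\ZZ(\frac12,2)$ and $x\in E$. If $\rho\le|x|/2$ and $B_\rho(x)\subseteq B_2\setminus B_{1/2}$, then
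\[
u(x)\le C\,\frac{d(x)}{\rho}\sup_{\cone\cap B_\rho(x)}u^+.
\]
{\rm(b)} There is a compact set $K\subset E$ such that every nonnegative $u\in C(E)$ with $\LL^+[u]\ge0$ satisfies $u\ge c\,d\min_Ku$ on $\omega$.
\end{lem}

\begin{proof}
Choose $\sigma\in(0,\frac18]$ so that $\cone$ has interior and exterior tangent balls of radius $\sigma|y|$ at each boundary point $y\ne0$. Fix $p>0$ with $(p+1)\lambda>(n-1)\Lambda+\mu$. For $|z|\ge4s>0$, the function
\[
b(x):=\frac{(|x-z|/s)^{-p}-2^{-p}}{1-2^{-p}}
\]
equals $1$ on $\partial B_s(z)$ and $0$ on $\partial B_{2s}(z)$. Between these spheres $|x-z|\le|x|$, so the choice of $p$ gives $\LL^+[b]<0<\LL^-[1-b]$ there. Below, $y$ is a point of $\partial\cone$ nearest to $x$.

(a) Put $s:=\sigma\rho$. We may assume $d(x)<s$. Let $B_s(z)$ be the exterior ball at $y$. Then $B_{2s}(z)\subset B_\rho(x)$, and comparison gives $u\le(1-b)\sup_{\cone\cap B_\rho(x)}u^+$ in $\cone\cap B_{2s}(z)$. Finally, $1-b(x)\le Cd(x)/s$.

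(b) Put $s:=\sigma/4$ and $K:=\{x\in\cone:\frac34\le|x|\le\frac54,\ d(x)\ge s\}$. Only points $x\in\omega\setminus K$ need attention. Let $B_{2s}(z)$ be the interior ball at $y$. Then $\overline B_s(z)\subset K$, so $u\ge b\min_Ku$ in $B_{2s}(z)\setminus B_s(z)$. Since $|x-z|=2s-d(x)$, we have $b(x)\ge c\,d(x)$.
\end{proof}

The next lemma and its corollary are forms of the Carleson estimate and the boundary Harnack inequality; compare \cite{Ba,DS,Li,SS}. Maximizing a solution against a power of the distance is a familiar device in this subject; see for instance \cite{Sa}.

\begin{lem}\label{carleson}
If $u\in\ZZ(\frac12,2)$, $u\ge-1$ and $u(e)\le1$, then $u\le Cd$ on $\omega$.
\end{lem}

\begin{proof}
Set $\tau(x):=\min\{|x|-\frac12,\,2-|x|\}$, and let $y$ maximize $\tau^\nu u$ over $\overline E$. We may assume that the maximum is positive, so $y\in E$. With $\rho:=\tau(y)/2$, we have $u\le2^\nu u(y)$ in $\cone\cap B_\rho(y)$. Lemma~\ref{barrier}(a) gives
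\[
u(y)\le C\,\frac{d(y)}{\tau(y)}\,u(y).
\]
Therefore $\dist(y,\partial E)\ge c\,\tau(y)$, and \eqref{chain}, applied to $u+1$, yields $\tau(y)^\nu u(y)\le C$. It follows that $u\le C$ in $E(\frac34,\frac54)$. Now use Lemma~\ref{barrier}(a) with $\rho=\frac14$.
\end{proof}

\begin{cor}\label{twosided}
If $u\in\ZZ(r/2,2r)$ is nonnegative, then
\[
c\,u(re)\,\frac{d}{r}\le u\le C\,u(re)\,\frac{d}{r}\qquad\text{on } r\omega.
\]
\end{cor}

\begin{proof}
Rescale to $r=1$. By the Harnack inequality, either $u\equiv0$, or we may normalize $u(e)=1$, and then $\min_Ku\ge c$. Apply Lemmas~\ref{barrier}(b) and~\ref{carleson}.
\end{proof}

\begin{lem}\label{decay}
Let $0<R<\infty$. A bounded function in $\ZZ(R,\infty)$ tends to $0$ at infinity, and a bounded function in $\ZZ(0,R)$ tends to $0$ at the origin.
\end{lem}

\begin{proof}
Suppose first that $u\in\ZZ(\frac12,2)$ and $|u|\le1$. By Lemma~\ref{barrier}(a), there is a constant $c_0>0$ such that $|u|\le\frac12$ on $\omega\cap\{d\le c_0\}$. The Harnack inequality for $1\pm u$, started from a fixed point of this set, gives $1\pm u\ge c$ on the rest of $\omega$. Thus $|u|\le\kappa$ on $\omega$ for a constant $\kappa<1$.

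For $u$ as in the statement, scaling gives $\sup_{r\omega}|u|\le\kappa\sup_{E(r/2,2r)}|u|$. So the upper limit $L$ of $|u|$ at the end in question satisfies $L\le\kappa L$.
\end{proof}

\section{Singular solutions in a cone}\label{secexist}

We treat the two ends of the cone together. Write
\[
E^+_r:=E(r,\infty),\qquad E^-_r:=E(0,r),
\]
and let $X^\pm$ be the set of positive solutions of \eqref{bvp} which are bounded in $E_1^\pm$. Both sets are invariant under dilations and under multiplication by positive constants.

\begin{lem}\label{endcomp}
Let $u\in X^\pm$, and let $v\in C(\cone)$ satisfy $v\ge0$ and $F[v]\ge0$. If $u\le v$ on $r\omega$, then $u\le v$ in $E^\pm_r$.
\end{lem}

\begin{proof}
By Proposition~\ref{comp}, $u\le v+\sup_{R\omega}u$ in the part of the cone between $r\omega$ and $R\omega$. Let $R\to\infty$ (resp.\ $R\to0$) and use Lemma~\ref{decay}.
\end{proof}

\begin{prop}\label{ray}
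Any two elements of $X^+$ are proportional, and so are any two elements of $X^-$.
\end{prop}

\begin{proof}
Given $u,v\in X^\pm$, set
\[
t:=\inf_{\cone}\frac uv,\qquad q(r):=\inf_{r\omega}\frac uv,\qquad Q(r):=\sup_{r\omega}\frac uv.
\]
By Corollary~\ref{twosided}, $q(r)$ and $Q(r)$ are positive and finite. By Lemma~\ref{endcomp},
\begin{equation}\label{qQ}
q(r)\le\frac uv\le Q(r)\qquad\text{in }E^\pm_r.
\end{equation}
Let $r\to0$ (resp.\ $r\to\infty$), so that $E_r^\pm$ exhausts the cone. Since $q(r)\ge t$, the first inequality in \eqref{qQ} shows that $q(r)\to t$. The function $u-tv$ is nonnegative and belongs to $\ZZ(0,\infty)$. Applying Corollary~\ref{twosided} to $u-tv$ and to $v$, we get
\[
Q(r)-t\le C\,(q(r)-t)\to0.
\]
The second inequality in \eqref{qQ} now gives $u\le tv$ in $\cone$. Hence $u=tv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
\emph{Existence.} For $k\ge2$, let $u_k$ solve \eqref{eq} in $E(1/k,k)$, with boundary values $d$ on $k^{-1}\omega$ and $0$ elsewhere. It is positive by the maximum principle and the Harnack inequality. Multiply it by a constant so that $u_k(e)=1$.

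Let $J\subset(0,\infty)$ be a compact interval. The Harnack inequality along the ray through $e$ and Corollary~\ref{twosided} give $u_k(x)\le C_J\,d(x)$ for $|x|\in J$ and large $k$. So a subsequence converges locally uniformly in $\cone$ to a solution $\Psi^+$ with $\Psi^+(e)=1$. The limit is positive, and it obeys the same bound, so it vanishes continuously on $\partial\cone\setminus\{0\}$. The maximum principle gives $u_k\le\sup_\omega u_k\le C$ in $E(1,k)$. Therefore $\Psi^+\in X^+$. Placing the data $d$ on $k\omega$ instead, we obtain $\Psi^-\in X^-$ with $\Psi^-(e)=1$.

\emph{Homogeneity.} For $t>0$ the function $\Psi^\pm(t\,\cdot)$ lies in $X^\pm$. By Proposition~\ref{ray},
\[
\Psi^\pm(tx)=\Psi^\pm(te)\,\Psi^\pm(x).
\]
In particular $t\mapsto\Psi^\pm(te)$ is positive, continuous and multiplicative, so it equals $t^{-\alpha^\pm}$ for some real $\alpha^\pm$. Thus $\Psi^\pm\in H_{\alpha^\pm}$. Lemma~\ref{decay} shows that $\alpha^-<0<\alpha^+$ and that $\Psi^-$ extends continuously to the vertex.

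\emph{The exponents.} A positive solution of \eqref{bvp} in $H_\alpha$ with $\pm\alpha>0$ belongs to $X^\pm$, so $\alpha=\alpha^\pm$ by Proposition~\ref{ray}. Finally, let $v\in H_\alpha$ be positive, with $F[v]\ge0$. By Lemma~\ref{barrier}(b) and Corollary~\ref{twosided}, there is $\ep>0$ such that $\ep\Psi^\pm\le v$ on $\omega$. By Lemma~\ref{endcomp}, $\ep\Psi^\pm\le v$ in $E_1^\pm$, and this forces $\alpha^-\le\alpha\le\alpha^+$. Since $\Psi^\pm$ are themselves admissible, \eqref{formula} follows.
\end{proof}

\section{Proof of Theorem~\ref{uniq}}\label{secuniq}

By the Harnack inequality we may assume that $u>0$. Corollary~\ref{twosided}, applied to $u$ and $\Psi^-$, gives $u\le CR^{\alpha^-}u(Re)\,\Psi^-$ on $R\omega$. By comparison,
\[
u\le\sup_\omega u+CR^{\alpha^-}u(Re)\,\Psi^-\qquad\text{in }E(1,R).
\]
In case (i) we let $R\to\infty$ and find that $u\in X^+$. In the same way,
\[
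u\le\sup_\omega u+Cr^{\alpha^+}u(re)\,\Psi^+\qquad\text{in }E(r,1),
\]
and in case (ii) we let $r\to0$ and find that $u\in X^-$. Proposition~\ref{ray} completes the proof. \qed

\section{Isolated boundary singularities}\label{secclass}

In this section $u$ is as in Theorem~\ref{class}, and constants may also depend on $F$ and $\zeta$. We write $\alpha:=\alpha^+$ and let $\Psi$ be the multiple of $\Psi^+$ with $\max_{\overline\omega}\Psi=1$. As in \cite{ASS}, we need the gradient estimate of \cite{Sw} and \cite[Theorem 3.1]{Wi}.

\begin{prop}\label{grad}
Let $U$ be a bounded open set with $0\notin\overline U$, and let $\Sigma$ be a relatively open, possibly empty, $C^2$ part of $\partial U$. If $w\in C(U\cup\Sigma)$ solves \eqref{eq} in $U$ and vanishes on $\Sigma$, then
\[
\|w\|_{C^{1,\gamma}(K)}\le C\sup_U|w|\qquad\text{for each compact }K\subset U\cup\Sigma.
\]
Here $\gamma>0$ and $C$ depend only on $n$, the constants in \eqref{ellip} and \eqref{regx}, bounds for $|x|^{\pm1}$ on $U$, the $C^2$ character of $\Sigma$, and a lower bound for $\dist(K,\partial U\setminus\Sigma)$.
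\end{prop}

We first show that an unbounded solution has the shape of $\Psi$ at every small scale, with a slowly varying amplitude. We then show that the amplitude converges.

\subsection{The shape of a singularity}
Let $v:=u\circ\zeta^{-1}$. By the chain rule, applied to test functions, $v\in\ZZ(0,\frac12)$ for different values of $\lambda,\Lambda,\mu$. If $v$ is bounded in $E(0,\frac12)$, then Lemma~\ref{decay} gives alternative (i). From now on we assume that it is unbounded.

Put $M(r):=\max_{r\overline\omega}v$. The maximum principle gives $M(s)\le\max\{M(r),M(\frac12)\}$ for $r<s<\frac12$. Fix $r_0<\frac12$ with $M(r_0)>M(\frac12)$. Then $M$ is nonincreasing on $(0,r_0]$, and $M(r)\to\infty$ as $r\to0$. We define the amplitude by
\[
m(r):=r^\alpha M(r).
\]
Below, $o(1)$ denotes a quantity which tends to $0$ with $r=|x|$, uniformly in $x$.

\begin{lem}\label{shape}
For $x\in\Omega$ and $r=|x|\to0$,
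\[
u(x)=(1+o(1))\,m(r)\,\Psi(\zeta(x)),\qquad |Du(x)|\ge c\,m(r)\,r^{-\alpha-1},\qquad m(r)=r^{o(1)}.
\]
\end{lem}

\begin{proof}
Let $v_r:=v(r\,\cdot)/M(r)$. Then $v_r\ge-o(1)$, $\max_{\overline\omega}v_r=1$, and $v_r\le1$ in $E(1,r_0/r)$. By the Harnack inequality for $v_r+1$ along the ray through $e$, and by Lemma~\ref{carleson}, the functions $v_r$ are uniformly bounded on compact subsets of $\ccone\setminus\{0\}$ as $r\to0$.

The maps $\zeta_r:=r^{-1}\zeta(r\,\cdot)$ converge to the identity in $C^2_{\rm loc}$, and $v_r\circ\zeta_r=u(r\,\cdot)/M(r)$ solves \eqref{eq}. By Proposition~\ref{grad}, along any sequence $r\to0$ a subsequence of $v_r$ converges in $C^1_{\rm loc}(\ccone\setminus\{0\})$. The limit belongs to $X^+$ and has maximum $1$ on $\overline\omega$, so it is $\Psi$ by Proposition~\ref{ray}. Hence
\[
v_r\to\Psi\quad\text{in }C^1(\overline E)\quad\text{as } r\to0.
\]

Since $v_r-\Psi$ vanishes on $\partial\cone$ and $\Psi\ge c\,d$ in $E$, we get $v_r/\Psi\to1$ uniformly in $E$. Moreover $D\Psi$ does not vanish on $\overline E$: inside the cone because $x\cdot D\Psi=-\alpha\Psi$, and on its boundary because $\Psi\ge c\,d$. So $|Dv_r|\ge c$ in $E$ for small $r$. The first two assertions now follow from the identity $u=M(r)\,v_r(\zeta(\cdot)/r)$. Finally,
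\[
\frac{M(2r)}{M(r)}=\max_{2\overline\omega}v_r\to2^{-\alpha}.
\]
As $M$ is monotone, this implies $\log M(r)/\log r\to-\alpha$, which is the third assertion.
\end{proof}

\subsection{Convergence of the amplitude}
Bending a solution by a power to obtain a strict differential inequality is a standard step, which appears also in \cite[Lemma 4.1]{ASS}. We use it to absorb the difference between the two domains.

\begin{lem}\label{amplitude}
The function $m(r)$ has a finite positive limit as $r\to0$.
\end{lem}

\begin{proof}
Let $(w_1,m_1,\Phi_1)$ and $(w_2,m_2,\Phi_2)$ be the triples
\[
(u,\ m,\ \Psi\circ\zeta)\qquad\text{and}\qquad(\Psi,\ 1,\ \Psi),
\]
\emph{in either order}. It suffices to show that $m_1/m_2$ has a limit in $(0,\infty]$, since this then applies to both $m$ and $1/m$.

We work in $V:=\Omega\cap\cone$, with $r=|x|$ small. By Lemma~\ref{shape} and its proof,
\begin{equation}\label{data}
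w_i=(1+o(1))\,m_i\Phi_i,\qquad m_i=r^{o(1)},\qquad |Dw_i|\ge r^{-\alpha-1+o(1)}.
\end{equation}
The extension of $\Psi$ by zero is homogeneous and locally Lipschitz in $\R^n\setminus\{0\}$, and $|\zeta(x)-x|\le Cr^2$. Hence
\begin{equation}\label{close}
|\Phi_1-\Phi_2|\le Cr^{1-\alpha}.
\end{equation}
Set $h:=r^{1/2-\alpha}$ and $z:=w_1-h$. Since $m_1r^{1-\alpha}=o(h)$, we obtain from \eqref{data} and \eqref{close} that
\begin{equation}\label{zbound}
z\le(1+o(1))\,m_1\min\{\Phi_1,\Phi_2\}\le(1+o(1))\,\frac{m_1}{m_2}\,w_2.
\end{equation}
In particular $z\le0$ on $\partial V\setminus\{0\}$ near the origin, because one of the $\Phi_i$ vanishes at each such point.

\medskip

Let $\delta:=1/(4\alpha+2)$ and $g(s):=s-s^{1-\delta}$. For $s>1$ we have
\[
0<g(s)<s,\qquad 0<g'(s)<1,\qquad g''(s)=\delta(1-\delta)s^{-1-\delta}.
\]
We claim that $F[g(z)]\le0$ in $V\cap\{z>1\}$ near the origin. A test function touching $g(z)$ from above at a point $x$ of this set can be written locally as $g(\psi)$, where $\psi+h$ touches $w_1$ from above. At $x$ we thus have $F[\psi+h]\le0$ and $D\psi=Dw_1-Dh$. By \eqref{ellip} and \eqref{data},
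\[
F[\psi]\le Cr^{-\alpha-3/2},\qquad |D\psi|\ge r^{-\alpha-1+o(1)},\qquad \psi\le w_1\le r^{-\alpha+o(1)}.
\]
Consequently, by \eqref{ellip} and \eqref{homog},
\[
F[g(\psi)]\le g'(\psi)F[\psi]-\lambda g''(\psi)|D\psi|^2
\le Cr^{-\alpha-3/2}-r^{-\alpha-2+\alpha\delta+o(1)}.
\]
As $\alpha\delta<\frac14$, the right side is negative for small $r$. This proves the claim.

\medskip

Fix $R$ so small that the preceding statements hold for $r\le R$, and that $w_2>0$ in $V\cap B_R$. Choose $A>1$ with $z\le A$ on $\overline V\cap\partial B_R$, and define
\[
U:=\{x\in V\cap B_R: z(x)>A\},\qquad W:=g(z)-g(A).
\]
Then $W$ is a subsolution in $U$, it satisfies $0<W\le z$ there, and it vanishes on $\partial U\setminus\{0\}$. Let $\ell:=\liminf_{r\to0}m_1/m_2\in[0,\infty]$. If $t>\ell$, then by \eqref{zbound} there are arbitrarily small $r$ such that $W\le tw_2$ on $U\cap\partial B_r$. For each of them, comparison gives $W\le tw_2$ in $U\setminus B_r$. We conclude that
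\begin{equation}\label{final}
0<\frac{W}{w_2}\le\ell\qquad\text{in }U.
\end{equation}
Now take $x=re$, which lies in $V$ for small $r$. By \eqref{data} and \eqref{close} we have $w_i(re)=(1+o(1))\,m_i(r)r^{-\alpha}$. So $h=o(w_1)$ and $z\to\infty$ along this ray. Hence $re\in U$ for small $r$, and
\[
\frac{W(re)}{w_2(re)}=(1+o(1))\,\frac{m_1(r)}{m_2(r)}.
\]
Thus \eqref{final} shows both that $\ell>0$ and that $\limsup_{r\to0}m_1/m_2\le\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
We have seen that (i) holds if $u$ is bounded near the origin. Otherwise Lemmas~\ref{shape} and~\ref{amplitude} give (ii). The alternatives exclude each other because $\Psi^+$ is unbounded near the origin.
\end{proof}

\appendix

\section{Differences of solutions}\label{app}

We verify Proposition~\ref{comp}(a), which is used without proof in \cite{ASS}. The argument is local and combines standard techniques; the cone plays no role in it.

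Replacing $F$ by $-F(-M,-p,x)$ and $(u,v)$ by $(-v,-u)$ if necessary, we may suppose that $u$ is a solution. Then $u$ is locally Lipschitz \cite{Sw} and has a second order Taylor expansion at almost every point \cite{CCKS}. Let $\varphi$ be smooth, and let $u-v-\varphi$ have a strict local maximum at $x_0$. We must show that $\LL^-[\varphi](x_0)\le0$.

\medskip

\emph{Step 1: $\LL^-[u-v]$ is locally bounded above.} As $\ep\to0$, the function
\[
u(x)-v(y)-\varphi(y)-\frac{|x-y|^2}{2\ep}
\]
has local maxima $(x,y)\to(x_0,x_0)$. The vector $p:=(x-y)/\ep$ is bounded by the local Lipschitz constant of $u$. By \cite[Theorem 3.2]{CIL} and \cite[Lemma III.1]{IL}, there are matrices $X\le Y$ such that, with $T:=\trace(Y-X)$,
\begin{gather*}
F(X,p,x)\le0\le F(Y-D^2\varphi(y),\,p-D\varphi(y),\,y),\\
|X|\le C(\ep^{-1/2}T^{1/2}+T).
\end{gather*}
The function $F(X,0,\cdot)$ is homogeneous of degree zero, and $|x-y|\le C\ep$. So \eqref{ellip} and \eqref{regx} give
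\[
\LL^-[\varphi](y)+\lambda T\le F(X,p,y)-F(X,p,x)\le C|p|+C\ep^\theta(1+|X|).
\]
Since $\theta>\frac12$, the last term is at most $\lambda T+1$ for small $\ep$. Hence $\LL^-[\varphi](x_0)\le C$, where $C$ is independent of $\varphi$ and locally uniform in $x_0$.

\medskip

\emph{Step 2: the bound is zero.} Fix a small ball $B=B_\rho(x_0)$. Let $w$ be $u-v-\varphi$ plus a constant, chosen so that $w(x_0)=\eta>0$. For small $\eta$ we have $w<0$ in $\overline B\setminus B_{\rho/2}(x_0)$, and by Step 1, $\LL^-[w]\le C_1$ in $B$ for some $C_1>0$. Let $\Gamma$ be the set of points of $B$ at which an affine majorant of $w^+$ touches $w^+$. The Alexandrov--Bakelman--Pucci inequality \cite{CCKS} gives $\eta\le CC_1|\Gamma|^{1/n}$. So we can choose $x\in\Gamma$ at which $u$ has a second order expansion.

The touching affine function is nonnegative in $B$ and not identically zero. Therefore $w(x)>0$, so $x\in B_{\rho/2}(x_0)$, and its slope $\xi$ satisfies $|\xi|\le2\eta/\rho$. The function $v$ is touched from below at $x$ by $u-\varphi$ minus an affine function of slope $\xi$. At $x$ we thus have
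\[
F(D^2u,Du,x)\le0\le F(D^2u-D^2\varphi,\,Du-D\varphi-\xi,\,x),
\]
and \eqref{ellip} yields $\LL^-[\varphi](x)\le\mu|\xi|/|x|$. As $\eta\to0$ we have $x\to x_0$ and $\xi\to0$, so $\LL^-[\varphi](x_0)\le0$. \qed

\end{document}
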